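\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\OO{\mathcal O}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bx{\mathbf x}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\DeclareMathOperator\inte{int}

\title[Minkowski property and reflexivity: short proofs]{Short Proofs of the
Minkowski Property and the Reflexivity Criterion for Marked Chain-Order Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

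\begin{document}
\begin{abstract}
We give short, self-contained proofs of the two main results of Fang, Fourier and
Pegel on marked chain-order polytopes. The Minkowski decomposition comes from
writing the identity of $\R$ as a sum of two weakly increasing functions. The
characterization of reflexivity comes from the pigeonhole principle and an extremal
choice of a lattice point.
\end{abstract}

\maketitle

\section*{Introduction}

The order polytope and the chain polytope of a finite poset are related by a
piecewise-linear bijection, Stanley's transfer map \cite{Sta86}. Ardila, Bliem and
Salazar \cite{ABS11} extended this picture to marked posets, where it relates the
Gelfand--Tsetlin polytopes to the Feigin--Fourier--Littelmann--Vinberg polytopes.
Marked chain-order polytopes \cite{FF16,FFLP20} arise when each unmarked element
is allowed to be of either chain type or order type.

Fang, Fourier and Pegel \cite{FFP20} proved two main results on this family. The
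first is a Minkowski decomposition into polyhedra with zero-one markings, valid
also for lattice points. The second says that for a regular marked poset, the
polytopes are reflexive up to translation exactly when the marking comes from a rank
function. Special cases of the decomposition appear in
\cite{Sta81,JS14,Fou16,FF16,Peg18}. It is used in the study of flag varieties
\cite{Fuj21,Mak22}, and Feigin and Makhlin \cite{FM21} take such a decomposition as
the definition of their more general marked relative poset polytopes.

This note proves both results directly from the definitions.

In \cite{FFP20}, the decomposition is established for marked order polyhedra, then
for marked chain polyhedra by repeatedly subtracting antichains, and finally the two
procedures are synchronized. We split a point in one step, by a formula that covers
all partitions, real and integral points, and bounded and unbounded polyhedra
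(Theorems~\ref{thm:add} and~\ref{thm:decomp}). The proof combines two known ideas.
One is the linearity of the transfer map on the cells of the canonical subdivision
\cite{Sta86}, which was used in \cite{FFLP20} to prove integral closure. The other,
from the theory of the Choquet integral, is that two comonotone functions are weakly
increasing functions of their sum \cite[Chapter~4]{Den94}. On the order coordinates
alone, splittings by particular increasing functions already occur in
\cite[Theorem~2.1]{FF16} and \cite[Proposition~2.5]{FFP20}.

For reflexivity (Theorem~\ref{thm:refl}), we keep the short computation of
\cite{FFP20} showing that a rank function suffices; see also \cite{RW24} for marked
order polytopes. The converse is deduced in \cite{FFP20} from Hibi's criterion on
Ehrhart polynomials \cite{Hib92} and Pegel's description of facets \cite{Peg18}. Our
argument needs neither. Apart from the basics of polytopes and polarity, everything
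we use is proved below, including the properties of the transfer map.

Section~\ref{sec:prelim} contains the definitions and two standard lemmas. The
Minkowski property is proved in Section~\ref{sec:mink} and the reflexivity criterion
in Section~\ref{sec:refl}.

\section{Preliminaries}\label{sec:prelim}

We write $Q^\Z$ for the set of lattice points of a polyhedron $Q$, and $c\,Q$ for its
dilation by $c\in\R$. For an integer $c\ge0$, the symbol $c\,Q^\Z$ stands for the
$c$-fold Minkowski sum of $Q^\Z$, and $(-c)\,Q^\Z=-(c\,Q^\Z)$. The indicator function
of a set $F$ is $\chi_F$.

\subsection{Marked Posets and Their Polyhedra}

Let $P$ be a finite non-empty poset with covering relation $\prec$. Fix a set
$P^*\supseteq\min(P)$ of \emph{marked elements} and put $\tilde P=P\setminus P^*$.
A \emph{marking} is an order-preserving map $\la\colon P^*\to\R$. It is
\emph{integral} if its values are integers.

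\begin{definition}
For a partition $\tilde P=C\sqcup O$, the \emph{marked chain-order polyhedron}
$\OO_{C,O}(P,\la)$ consists of the points $\bx\in\R^P$ that agree with $\la$ on $P^*$
and satisfy
\begin{align}
  x_p&\ge0, \label{eq:pos}\\
  x_{p_0}+x_{p_1}+\dots+x_{p_r}&\le x_b \label{eq:chain}
\end{align}
for all $p\in C$ and all chains $p_0\prec p_1\prec\dots\prec p_r\prec b$ with
$r\ge0$, $p_0,b\notin C$ and $p_1,\dots,p_r\in C$.
\end{definition}

For $C=\varnothing$ this is the \emph{marked order polyhedron} $\OO(P,\la)$ of all
order-preserving extensions $P\to\R$ of $\la$. The inequalities are linear and
homogeneous, so for all markings $\la,\mu$ and all $c>0$,
\begin{align}
  \OO_{C,O}(P,\la)+\OO_{C,O}(P,\mu)&\subseteq\OO_{C,O}(P,\la+\mu),\label{eq:easy}\\
  c\,\OO_{C,O}(P,\la)&=\OO_{C,O}(P,c\la).\label{eq:dilate}
\end{align}

\begin{definition}
A \emph{rank function} is a map $\rho\colon P\to\Z$ with $\rho(q)-\rho(p)=1$ whenever
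$p\prec q$. Following \cite{Peg18}, we call $(P,\la)$ \emph{regular} if
$\la(a)<\la(b)$ whenever $a,b$ are distinct marked elements with $a\le q$ and $p\le b$
for some $p\prec q$.
\end{definition}

\subsection{The Transfer Map}

The \emph{transfer map} $\varphi\colon\R^P\to\R^P$ of the partition
$\tilde P=C\sqcup O$ is given by
\[
  \varphi(f)_p=
  \begin{cases}
    f(p)-\max_{q\prec p}f(q)&\text{if }p\in C,\\
    f(p)&\text{if }p\notin C.
  \end{cases}
\]
The maximum exists because no element of $C$ is minimal in $P$. The next lemma is
essentially a case of \cite[Theorem~2.1 and Remark~2.2]{FFLP20}.

\begin{lemma}\label{lem:transfer}
The map $\varphi$ is a bijection of $\R^P$ and restricts to a bijection of $\Z^P$.
A map $f$ is (strictly) order-preserving if and only if $\varphi(f)$ satisfies all
inequalities \eqref{eq:pos} and \eqref{eq:chain} (strictly). In particular,
$\varphi(\OO(P,\la))=\OO_{C,O}(P,\la)$.
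\end{lemma}

\begin{proof}
The equation $\varphi(f)=\bx$ says that $f(p)=x_p$ for $p\notin C$ and
$f(p)=x_p+\max_{q\prec p}f(q)$ for $p\in C$. This recursion has a unique solution,
which is integral exactly when $\bx$ is. Unwinding it gives
\[
  f(q)=\max\{\,x_{p_0}+\dots+x_{p_r}\mid p_0\prec\dots\prec p_r=q,\
  p_0\notin C,\ p_1,\dots,p_r\in C\,\}.
\]
Hence, for $b\notin C$, the inequalities \eqref{eq:chain} with right-hand side $x_b$
say together that $f(q)\le f(b)$ for all $q\prec b$. For $b\in C$, the inequality
$x_b\ge0$ says the same. Both equivalences also hold with strict inequalities.
\end{proof}

\subsection{Reflexive Polytopes}

A lattice polytope in $\R^n$ with $0$ in its interior is \emph{reflexive} if its polar
dual is a lattice polytope \cite{Bat94}. By polarity, a lattice polytope is reflexive
if and only if it is defined by finitely many inequalities $\alpha_i(\bx)\le1$, where
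the $\alpha_i$ are linear forms with integer coefficients.

\begin{lemma}\label{lem:interior}
Let $Q\subseteq\R^n$ and $\bu\in\Z^n$ be such that $Q-\bu$ is reflexive. Then
\[
  \inte(mQ)\cap\Z^n=\bu+\bigl((m-1)Q\cap\Z^n\bigr)
\]
for all integers $m\ge1$. In particular, $\bu$ is the only interior lattice point
of $Q$.
\end{lemma}

\begin{proof}
After a translation we may assume $\bu=0$. For $\bx\in\Z^n$, the conditions
$\alpha_i(\bx)<m$ and $\alpha_i(\bx)\le m-1$ are equivalent. The former define
$\inte(mQ)$. The latter define $(m-1)Q$, even for $m=1$, since $Q$ is bounded.
\end{proof}

\section{The Minkowski Property}\label{sec:mink}

In this section the partition $\tilde P=C\sqcup O$ is arbitrary, and maximal elements
need not be marked.

\subsection{Additivity in the Marking}

\begin{lemma}\label{lem:split}
Let $h_1,h_2\colon\R\to\R$ be weakly increasing with $h_1(t)+h_2(t)=t$ for all $t$.
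Then $\varphi(f)=\varphi(h_1\circ f)+\varphi(h_2\circ f)$ for every $f\in\R^P$.
\end{lemma}

\begin{proof}
This is clear in the coordinates outside $C$. Weakly increasing functions commute
with finite maxima, so for $p\in C$ we have
\[
  \varphi(h_i\circ f)_p=h_i\bigl(f(p)\bigr)-h_i\Bigl(\max_{q\prec p}f(q)\Bigr).
\]
Now sum over $i=1,2$.
\end{proof}

Two markings $\la,\mu$ are \emph{comonotone} if there are no $a,b\in P^*$ with
$\la(a)>\la(b)$ and $\mu(a)<\mu(b)$. In \cite[Theorem~2.10]{FFP20}, both markings are
assumed to be constant on the successive differences of one chain of order ideals of
$P^*$, and weakly increasing along that chain. Such markings are comonotone, so that
theorem is contained in the following one.

\begin{theorem}\label{thm:add}
For comonotone markings $\la$ and $\mu$,
\[
  \OO_{C,O}(P,\la+\mu)=\OO_{C,O}(P,\la)+\OO_{C,O}(P,\mu).
\]
If they are also integral, then
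\[
  \OO^\Z_{C,O}(P,\la+\mu)=\OO^\Z_{C,O}(P,\la)+\OO^\Z_{C,O}(P,\mu).
\]
\end{theorem}

\begin{proof}
The functions
\[
  h_1(t)=\max_{a\in P^*}\min\{\la(a),\,t-\mu(a)\},\qquad
  h_2(t)=\min_{a\in P^*}\max\{t-\la(a),\,\mu(a)\}
\]
are weakly increasing, and $h_2(t)=t-h_1(t)$. For $b\in P^*$ we have
\[
  h_1\bigl(\la(b)+\mu(b)\bigr)-\la(b)
  =\max_{a\in P^*}\min\{\la(a)-\la(b),\,\mu(b)-\mu(a)\}=0,
\]
because each minimum is at most $0$ by comonotonicity, with equality for $a=b$. Thus
$h_1\circ(\la+\mu)=\la$ and $h_2\circ(\la+\mu)=\mu$.

Let $\bx\in\OO_{C,O}(P,\la+\mu)$. By Lemma~\ref{lem:transfer}, $\bx=\varphi(f)$ for an
order-preserving extension $f$ of $\la+\mu$. Then $h_1\circ f$ and $h_2\circ f$ are
order-preserving extensions of $\la$ and $\mu$, so Lemmas~\ref{lem:split}
and~\ref{lem:transfer} give
\[
  \bx=\varphi(h_1\circ f)+\varphi(h_2\circ f)\in\OO_{C,O}(P,\la)+\OO_{C,O}(P,\mu).
\]
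If $\la$, $\mu$ and $\bx$ are integral, then $f$ is integral and
$h_i(\Z)\subseteq\Z$, so both summands are lattice points. The reverse inclusions
follow from \eqref{eq:easy}.
\end{proof}

Positive multiples of a marking are comonotone. Hence, for integral $\la$ and every
integer $n\ge1$,
\begin{equation}\label{eq:idp}
  \OO^\Z_{C,O}(P,n\la)=n\,\OO^\Z_{C,O}(P,\la).
\end{equation}
By the usual averaging argument (compare \cite{FF16}), this implies the following
result of \cite{FFLP20}.

\begin{corollary}\label{cor:lattice}
If $\la$ is integral and $\max(P)\subseteq P^*$, then $Q=\OO_{C,O}(P,\la)$ is a
lattice polytope.
\end{corollary}

\begin{proof}
The polyhedron $\OO(P,\la)$ is bounded, hence so is its image $Q$ under $\varphi$.
A vertex $\bv$ of $Q$ is rational, so $n\bv$ is integral for some $n\ge1$. By
\eqref{eq:idp}, $\bv$ is an average of $n$ lattice points of $Q$. Being a vertex, it
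equals each of them.
\end{proof}

\subsection{Decomposition into Elementary Markings}

Let $c_0<\dots<c_k$ be the values of a marking $\la$. Its \emph{elementary markings}
$\om_0,\dots,\om_k$ are the indicator functions of the sets
$\{a\in P^*\mid\la(a)\ge c_i\}$. They satisfy
\begin{equation}\label{eq:elem}
  \la=c_0\om_0+(c_1-c_0)\om_1+\dots+(c_k-c_{k-1})\om_k.
\end{equation}
We can now deduce \cite[Theorem~2.8]{FFP20}.

\begin{theorem}\label{thm:decomp}
For every marking $\la$,
\[
  \OO_{C,O}(P,\la)=\OO_{C,O}(P,c_0\om_0)
  +\sum_{i=1}^k(c_i-c_{i-1})\,\OO_{C,O}(P,\om_i).
\]
For integral $\la$, the same identity holds with $\OO^\Z_{C,O}$ in place of
$\OO_{C,O}$. If $\max(P)\subseteq P^*$, or if $c_0\ge0$ and $\la\ne0$, the first
summand may be replaced by $c_0\,\OO_{C,O}(P,\om_0)$, respectively by
$c_0\,\OO^\Z_{C,O}(P,\om_0)$.
\end{theorem}

\begin{proof}
All terms and partial sums in \eqref{eq:elem} are weakly increasing functions of
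$\la$, the first term being constant. So they are pairwise comonotone markings. Apply
Theorem~\ref{thm:add} repeatedly, and pull out the positive coefficients by
\eqref{eq:dilate} or \eqref{eq:idp}. This proves the identities, and also the last
claim for $c_0>0$. If $c_0=0$ and $\la\ne0$, omit the first term of \eqref{eq:elem}
from the start. If $\max(P)\subseteq P^*$, the only order-preserving extension of a
constant marking is constant, so $\OO_{C,O}(P,c\,\om_0)=\{c\,\chi_{P\setminus C}\}$
for every $c\in\R$.
\end{proof}

\begin{remark}
In \cite{FFP20} the first summand is always written as $c_0\,\OO_{C,O}(P,\om_0)$.
Theorem~\ref{thm:decomp} gives this form whenever it is literally true. Indeed,
suppose that a maximal element $p$ is unmarked. Then on each marked chain-order
polyhedron, and on its lattice points if the marking is integral, $x_p$ is bounded
below but not above. For $c_0<0$, the summand $c_0\,\OO_{C,O}(P,\om_0)$ would make
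$x_p$ unbounded below. For $\la=0$, it would reduce the right-hand side to a point.
\end{remark}

\section{The Reflexivity Criterion}\label{sec:refl}

From now on $(P,\la)$ is regular, $\la$ is integral, and
$\min(P)\cup\max(P)\subseteq P^*$. These are the hypotheses of
\cite[Theorem~3.4]{FFP20}. We drop the marked coordinates and regard the polytopes as
subsets of $\R^{\tilde P}$.

\subsection{Interior Lattice Points}

For an integer $m\ge1$, let $S_m$ be the finite set of strictly order-preserving maps
$P\to\Z$ that extend $m\la$.

There is no covering relation $p\prec q$ between marked elements, since regularity
with $a=q$ and $b=p$ would give $\la(q)<\la(p)$. Thus each inequality \eqref{eq:pos}
or \eqref{eq:chain} involves an unmarked coordinate, and the interior points are
those satisfying all the inequalities strictly. By Lemma~\ref{lem:transfer}, for
every partition the transfer map gives a bijection
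\begin{equation}\label{eq:strict}
  S_m\longrightarrow\inte\bigl(m\,\OO_{C,O}(P,\la)\bigr)\cap\Z^{\tilde P}.
\end{equation}

The following lemma takes the place of the facet description in \cite{Peg18}.

\begin{lemma}\label{lem:gap}
Let $m=|P|$ and suppose that $S_m\ne\varnothing$. For every covering relation
$p\prec q$ there is a map $g\in S_m$ with $g(q)-g(p)=1$.
\end{lemma}

\begin{proof}
Since $p\prec q$, the sets
\[
  D=\{s\in P\mid s\le q,\ s\ne p\},\qquad U=\{s\in P\mid s\ge p,\ s\ne q\}
\]
are disjoint. Choose $g\in S_m$ maximizing $\sum_{s\in U}g(s)-\sum_{s\in D}g(s)$, and
suppose that $g(q)-g(p)\ge2$.

If $s\in D$ is unmarked, then by maximality we cannot lower $g(s)$ by $1$ and stay in
$S_m$. So there is some $s'\prec s$ with $g(s')=g(s)-1$. We have $s'\in D$, because
$s'=p$ would force $s=q$ and $g(q)-g(p)=1$. Descending from $q$ by such unit steps, we
reach a marked element $a\in D$ with $g(q)-g(a)<|D|$. Dually, ascending from $p$, we
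reach a marked element $b\in U$ with $g(b)-g(p)<|U|$. Therefore
\[
  m\bigl(\la(b)-\la(a)\bigr)=g(b)-g(a)
  <\bigl(g(b)-g(p)\bigr)+\bigl(g(q)-g(a)\bigr)<|U|+|D|\le m.
\]
As $\la$ is integral, $\la(b)\le\la(a)$. But $a\le q$, $p\le b$ and $a\ne b$, which
contradicts regularity.
\end{proof}

\subsection{Reflexivity and Rank Functions}

\begin{theorem}\label{thm:refl}
Under the hypotheses of this section, the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $\la$ is the restriction of a rank function on $P$;
\item for every partition $\tilde P=C\sqcup O$, the polytope $\OO_{C,O}(P,\la)$ has
exactly one interior lattice point $\bu$, and $\OO_{C,O}(P,\la)-\bu$ is reflexive;
\item for some partition and some lattice point $\bu$, the polytope
$\OO_{C,O}(P,\la)-\bu$ is reflexive.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume i). Let $\rho$ be a rank function extending $\la$, and put
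$\bu=\varphi(\rho)$. Then $u_p=1$ for $p\in C$, and $u_p=\rho(p)$ otherwise. At $\bu$,
the two sides of each inequality \eqref{eq:pos} and \eqref{eq:chain} differ by exactly
$1$, since $\rho(b)-\rho(p_0)=r+1$. So $\OO_{C,O}(P,\la)-\bu$ is defined by
inequalities $\alpha_i(\bx)\le1$ with integral linear forms $\alpha_i$. It is a
lattice polytope by Corollary~\ref{cor:lattice}, hence reflexive. Together with
Lemma~\ref{lem:interior}, this proves ii). Clearly ii) implies iii).

Assume iii). By \eqref{eq:strict}, $\bu=\varphi(f)$ for some $f\in S_1$. We show that
$f$ is a rank function. Let $p\prec q$ and $m=|P|\ge2$. The sum of a strictly
order-preserving map and an order-preserving map is strictly order-preserving, so
\[
  mf\in f+\OO^\Z\bigl(P,(m-1)\la\bigr)\subseteq S_m.
\]
By \eqref{eq:strict}, Lemma~\ref{lem:interior} and Lemma~\ref{lem:transfer},
\[
  |S_m|=\bigl|\OO^\Z_{C,O}\bigl(P,(m-1)\la\bigr)\bigr|
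       =\bigl|\OO^\Z\bigl(P,(m-1)\la\bigr)\bigr|.
\]
Thus the inclusion is an equality, and $g-f$ is order-preserving for every
$g\in S_m$. Taking $g$ from Lemma~\ref{lem:gap}, we obtain
\[
  1\le f(q)-f(p)\le g(q)-g(p)=1.\qedhere
\]
\end{proof}

\end{document}
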